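\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\def\ZZ{{\mathbf Z}}
\def\QQ{{\mathbf Q}}
\def\CC{{\mathbf C}}
\def\PP{{\mathbf P}}
\def\kk{{\mathbf k}}
\def\O{{\mathcal O}}
\def\X{{\mathcal X}}
\def\T{{\mathcal T}}
\def\N{{\mathcal N}}
\def\eps{\varepsilon}
\def\Pic{\operatorname{Pic}}

\begin{document}

\title{Nodal Curves on Projective $K3$ Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n\geq 2$, $d>0$ and $g\geq\delta\geq 0$ we decide whether some $K3$ surface of degree $2n$ in $\PP^{n+1}$ carries an irreducible $\delta$-nodal curve of degree $d$ and arithmetic genus $g$, over any algebraically closed field of characteristic different from $2$. The answer depends neither on $\delta$ nor on the field: it is the one found by Knutsen for smooth complex curves. In characteristic $2$ this answer remains correct for smooth curves, but fails for nodal ones. The main step is the construction of nodal rational curves on $K3$ surfaces with any Picard lattice of rank at most two, in every class that contains an irreducible curve.
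\end{abstract}

\maketitle

\section{Introduction}

The degrees and genera of smooth curves on complex projective $K3$ surfaces are known. S.~Mori \cite{Mo} found them for quartic surfaces, K.~Oguiso \cite{Og} treated rational curves on surfaces of any degree, and A.~L.~Knutsen \cite[Thm.~1.1]{Kn} gave the complete classification.

Less is known about nodal curves. X.~Chen \cite{Ch} constructed irreducible nodal rational curves in all multiples of the polarization of a general complex $K3$ surface. Most pairs of degree and genus, however, require Picard number at least two. For complex surfaces of Picard number two, X.~Chen, F.~Gounelas and C.~Liedtke \cite[Thm.~3.1]{CGL} constructed such curves when the discriminant is even. For odd discriminant they need the class to be a sum of three classes of positive square, or to satisfy a technical variant of this condition. In positive characteristic they obtain in \cite{CGL2} rational curves of large degree, which need not be nodal.

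Our main result extends Knutsen's classification to any number of nodes and to positive characteristic. A \emph{curve} is reduced and irreducible, and it is \emph{$\delta$-nodal} if its singularities are exactly $\delta$ ordinary nodes.

\begin{thm}\label{main}
Let $\kk$ be an algebraically closed field of characteristic $p\geq0$. Let $n\geq2$, $d>0$ and $g\geq\delta\geq0$ be integers, with $\delta=0$ if $p=2$, and put $\Delta=d^2-4n(g-1)$. A smooth $K3$ surface $X\subset\PP^{n+1}_{\kk}$ of degree $2n$ with a $\delta$-nodal curve $C$ of degree $d$ and arithmetic genus $g$ exists precisely in the following cases:
\begin{itemize}
\item[(i)] $\Delta=0$, and $n=j^2m$, $2n\mid jd$ for some positive integers $(j,m)\neq(2,1)$;
\item[(ii)] $0<\Delta<4n$, and none of the following holds:
 \begin{itemize}
 \item[(a)] $d\equiv\pm1,\pm2 \pmod{2n}$,
 \item[(b)] $\Delta=1$ and $d\equiv n\pm1\pmod{2n}$,
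 \item[(c)] $\Delta=n$ and $d\equiv n\pmod{2n}$,
 \item[(d)] $\Delta=1$ and one of $d\pm1$ divides $2n$;
 \end{itemize}
\item[(iii)] $\Delta=4n$ and $2n\nmid d$;
\item[(iv)] $\Delta>4n$ and $(d,g)\neq(2n+1,n+1)$.
\end{itemize}

One surface and one linear system serve for all the allowed values of $\delta$. Unless $\kk$ is the algebraic closure of a finite field, we may take $\Pic X=\ZZ\frac1jH$ in case (i) and $\Pic X=\ZZ H\oplus\ZZ C$ otherwise, where $H$ is the hyperplane class.

For $n\geq4$ we may also take the ideal of $X$ to be generated by quadrics, unless $\Delta=1$ and $3d\equiv\pm3\pmod{2n}$, or $\Delta=9$ and $d\equiv\pm3\pmod{2n}$. In these two cases cubics are needed for every $X$.
\end{thm}

The restriction in characteristic $2$ cannot be removed. The triple $(n,d,g)=(21,29,11)$ belongs to case (ii), and yet we have:

\begin{prop}\label{counter}
In characteristic $2$, a nodal curve of degree $29$ and arithmetic genus $11$ on a $K3$ surface of degree $42$ in $\PP^{22}$ has at most $9$ nodes.
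\end{prop}

\begin{rem}
{\rm We do not classify the cases with $\delta>0$ in characteristic $2$, and we make no claim about $\Pic X$ over the algebraic closure of a finite field.}
\end{rem}

Theorem \ref{main} rests on a result about Picard lattices. For a class $C$ in an even hyperbolic lattice $\Lambda$, consider the condition
\begin{itemize}
\item[$(*)$] either $C^2>0$ and no $F\in\Lambda$ has $F^2=0$ and $F.C=1$, or $C^2=0$ and $C$ is primitive.
\end{itemize}
The class of any curve of positive arithmetic genus on a $K3$ surface satisfies $(*)$, see Lemma \ref{nec}. We prove the converse, with nodal rational curves.

\begin{thm}\label{lattice}
Assume that $p\neq2$ and that $\kk$ is not the algebraic closure of a finite field. Let $\Lambda$ be an even lattice of signature $(1,0)$ or $(1,1)$, and let $C\in\Lambda$ satisfy $(*)$. Then there is a $K3$ surface $X$ over $\kk$ with $\Pic X\simeq\Lambda$ on which $C$ is the class of a nodal rational curve.
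\end{thm}

Over $\CC$ this removes the positivity assumptions of \cite{CGL}. For example, the class in Proposition \ref{counter} is not covered there.

For the proof we glue a weak del Pezzo surface of degree four to itself along an elliptic curve, place a chain of rulings and plane sections on it, and smooth both. The use of chains of rational curves on a degenerate $K3$ surface, ending at singular points of the total space, is due to Chen \cite{Ch}. Embedding $\Lambda$ in a fixed larger lattice is the strategy of \cite{CGL}. In some cases our chain runs several times through one nodal fibre, as the stable maps in \cite{BL} do. The numerical conditions (i)--(iv) and the exceptions concerning quadrics are taken from \cite{Kn}; we use the case $\kk=\CC$, $\delta=0$ of Theorem \ref{main} and do not reprove it.

All ground fields are algebraically closed.

\section{Preliminaries}

A \emph{root} is a class of square $-2$. We use the following standard facts on $K3$ surfaces, valid in any characteristic (see \cite{Hu}, \cite{RS}). The nef cone is a fundamental domain for the group generated by the reflections in roots. Hence the Picard lattice and one ample class determine the nef classes and the classes of smooth rational curves. A nef and big class has $h^1=0$, and a primitive nef class of square zero defines a genus one fibration.

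We call a projective surface \emph{ordinary} if $p=0$ or if Frobenius is bijective on $H^2(\O)$.

For $p\neq2$ the next lemma is due to Saint-Donat \cite{SD2}. We need it also for $p=2$, so we recall a proof by Reider's method, as in \cite{Kn1}.

\begin{lemma}\label{va}
Let $L$ be a nef class with $L^2>0$ on a $K3$ surface $X$.
\begin{itemize}
\item[(a)] If no $F$ has $F^2=0$ and $F.L=1$, then $|L|$ is base point free.
\item[(b)] Assume that $L^2\geq4$, that no $F$ has $F^2=0$ and $F.L\in\{1,2\}$, and that $L$ is not twice a class of square $2$. Then $|L|$ embeds every subscheme of length two not lying on an effective divisor $D$ with $L.D=0$.
\item[(c)] $L$ is very ample if and only if it satisfies the assumptions of (b) and is orthogonal to no root.
\item[(d)] If $L$ is very ample and $L^2\geq8$, the ideal of $X$ is generated by quadrics and cubics. Cubics are needed if and only if some $F$ has $F^2=0$ and $F.L=3$.
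\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be a minimal subscheme failing to impose independent conditions on $|L|$, of length $\ell=1$ in (a) and $\ell=2$ in (b). Serre's construction gives a vector bundle $0\to\O\to V\to L\otimes I_Z\to0$, with $\chi(V\otimes V^\vee)=L^2-4\ell+8\geq4$. So $V$ is not simple and has an endomorphism of rank one. Either its kernel or the saturation of its image is a line bundle $A$ with $2A.L\geq L^2$. Then $D=L-A$ is the class of an effective divisor containing $Z$, and $A.D\leq c_2(V)=\ell$. By the Hodge index theorem,
\[ 2D^2\leq L.D\leq D^2+\ell. \]
There are three possibilities: $D^2=0$ and $1\leq L.D\leq\ell$; or $\ell=2$ and $L.D=0$; or $\ell=D^2=2$ and $L.D=4$, which forces $L=2D$. This proves (a), (b) and sufficiency in (c).

Let $L$ be very ample. A class $F$ with $F^2=0$ and $F.L>0$ moves, so some member of $|F|$ contains a curve of positive arithmetic genus. Hence $F.L\geq3$, and equality gives a plane cubic on $X$. If $L=2B$ with $B^2=2$, then $|B|$ is base point free by (a), and $H^0(L)=\operatorname{Sym}^2H^0(B)$. So $|L|$ defines a map of degree two, a contradiction. This proves (c).

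In (d), a plane cubic prevents $X$ from being cut out by quadrics. Petri's theorem holds in all characteristics \cite{SD1}. Applied to a general hyperplane section, it shows that quadrics and cubics generate, and that if cubics are needed, then $X$ lies on a threefold of minimal degree and the section is trigonal or a plane quintic. In the first case the planes of the scroll cut out a pencil $|F|$ of degree $3$, and $F^2=0$ by the Hodge index theorem. In the second case $L^2=10$ and the threefold is a cone over the Veronese surface. Then $L$ is divisible by two away from the vertex, hence on $X$, which is absurd.
\end{proof}

\begin{lemma}\label{nec}
A curve $C$ with $C^2\geq0$ on a $K3$ surface is nef and satisfies $(*)$.
\end{lemma}

\begin{proof}
Nefness is clear. If $C^2=0$, then $h^0(C)=2$, so $C$ is primitive. If $C^2>0$, $F^2=0$ and $F.C=1$, then $h^0(F)\geq2$ and $h^0(F-C)=0$. So $C$ has a pencil of degree one and is smooth and rational, a contradiction.
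\end{proof}

\begin{lemma}\label{sat}
Let $Y$ be an ordinary integral projective surface with $H^1(\O_Y)=0$. The line bundles that extend to a given formal deformation of $Y$ over $\kk[[s]]$ form a saturated subgroup of $\Pic Y$.
\end{lemma}

\begin{proof}
Extensions are unique at each order. Suppose that $L$ is first obstructed in order $e$, by $0\neq o\in H^2(\O_Y)$. If $j$ is invertible in $\kk$, then $jL$ is obstructed by $jo$. If $p>0$, taking $p$th powers of transition functions shows that $pL$ is obstructed in order $pe$, by the image of $o$ under Frobenius.
\end{proof}

\begin{lemma}\label{nodes}
Let $C$ be a nodal rational curve of arithmetic genus $g$ on the special fibre of a projective family of $K3$ surfaces over $\kk[[s]]$ to which $\O(C)$ extends. Then the geometric generic fibre has $\delta$-nodal curves in this class for all $0\leq\delta\leq g$.
\end{lemma}

\begin{proof}
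As $h^1(C)=0$, the linear systems form a $\PP^g$-bundle. Near $[C]$ the persistence of a node is one equation, whose differential on $H^0(\omega_C)$ is evaluation at the node. A section vanishing at all $g$ nodes is a regular form on $\PP^1$, hence zero. So the $g$ equations are relative coordinates, and we can make exactly $\delta$ of them vanish. Integrality is an open condition.
\end{proof}

The next result uses the deformation theory of \cite{De} and \cite[\S4]{LM}.

\begin{prop}\label{cut}
Let $X_1$ be an ordinary $K3$ surface of Picard number at least $4$ over an uncountable field $\kk$. Let $\Lambda\subset\Pic X_1$ be a primitive hyperbolic sublattice of rank at most two, and let $0\neq C\in\Lambda$ be nef. Then over some extension of $\kk$ there is a $K3$ surface $X$ with $\Pic X=\Lambda$ on which $C$ is nef. If $|C|$ contains a nodal rational curve on $X_1$, it does so on $X$.
\end{prop}

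\begin{proof}
First let $\Lambda'\subset\Pic X_1$ be any primitive sublattice containing an ample class. The map $c_1:\Pic X_1\otimes\kk\to H^1(\Omega^1)$ is injective; for $p>0$ this is \cite[Prop.~10.3]{GK}. So some $\theta\in H^1(T_{X_1})$ annihilates $c_1(L)$ exactly for $L\in\Lambda'+p\Pic X_1$. Each line bundle imposes one equation on the smooth deformation space, and those of a basis of $\Lambda'$ have independent differentials. Hence $\theta$ is tangent to a projective family over $\kk[[s]]$ to which $\Lambda'$ extends. By Lemma \ref{sat} no other class extends, and this remains so after finite base change. The geometric generic fibre is therefore ordinary with Picard lattice $\Lambda'$.

There are finitely many roots $\rho\perp C$ modulo $\ZZ C$. Choose an ample class $A$ outside $\Lambda_\QQ$ and all the spaces $\Lambda_\QQ+\QQ\rho$, and apply the above to the saturation $\Lambda'$ of $\Lambda+\ZZ A$. On the new surface $C$ is nef, hence semiample, and all roots orthogonal to $C$ lie in $\Lambda$. So the classes of all curves orthogonal to $C$ lie on one ray in $\Lambda_\QQ$. If $D\in\Lambda$ is positive on these curves, then $jC+D$ is ample for $j\gg0$. We can now apply the first paragraph to $\Lambda$. The last assertion follows from Lemma \ref{nodes}.
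\end{proof}

\begin{rem}\label{descent}
{\rm It suffices to prove our existence statements over an extension of $\kk$. Indeed, the surface, its line bundles and the curves spread out over a variety $B$ over $\kk$, and a general closed fibre has all the required properties, except possibly the Picard group. The lattice has finitely many integral overlattices, and after shrinking $B$ no proper one occurs in a fibre. If $\kk$ is not the algebraic closure of a finite field, every smooth proper family over $B$ has a closed fibre with the same Picard number as the geometric generic fibre. This is due to Andr\'e for $p=0$ (see \cite{MP}) and to Ambrosi \cite{Am} and Christensen \cite{Chr} for $p>0$.}
\end{rem}

\section{The degenerate surfaces}\label{surf}

In Sections \ref{surf}--\ref{smooth} the field $\kk$ is uncountable, $p\neq2$, and $\Lambda$, $C$ are as in Theorem \ref{lattice}.

Let $N$ be the lattice with basis $f,f',e_1,\dots,e_4$, where $f.f'=1$, $e_i^2=-1$ and all other products vanish. Put $h=f+f'$ and $\kappa=2h-\sum e_i$. The roots in $\kappa^\perp$ are, up to sign,
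\[ e_i-e_j,\quad f-e_i-e_j,\quad f'-e_i-e_j,\quad f'-f,\quad h-\textstyle\sum e_i. \]
We call the ten classes $f$, $f'$, $\kappa-f$, $\kappa-f'$, $h-e_i-e_j$ \emph{conic classes}. There is an orthogonal basis $\eta_1,\dots,\eta_5$ of $\kappa^\perp_\QQ$ with $\eta_i^2=-1$, in which these roots are $\pm\eta_i\pm\eta_j$, the conic classes are $\frac12\kappa\pm\eta_i$, and $f=\frac12\kappa+\eta_1$.

\begin{lemma}\label{embed}
There is an embedding $\Lambda\subset N$ with the following properties.
\begin{itemize}
\item[(1)] $(N\cap\Lambda_\QQ)/\Lambda$ is cyclic, and every conic class in $\Lambda_\QQ$ lies in $\Lambda$.
\item[(2)] $C=af+bh-\sum m_ie_i$, where $a\geq0$, $m_1\geq\dots\geq m_4\geq0$ and $m_1+m_2\leq b$.
\item[(3)] Either $\Lambda=\ZZ f\oplus\ZZ f'$; or $\Lambda_\QQ$ contains one pair $\pm\rho$ of roots of $\kappa^\perp$ and no conic class; or it contains no root of $\kappa^\perp$ and at most two conic classes, whose sum is $\kappa$ if there are two.
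\end{itemize}
\end{lemma}

\begin{proof}
If $\Lambda=\ZZ u$, send $u$ to $f'+\frac12u^2f$. If $\Lambda$ has rank two and does not represent zero, take a basis $u,v$ with $v^2<0$. Send $u$ to the same vector, and $v$ to $(u.v)f+\sum v_ie_i$, where $\sum v_i^2=-v^2$ by the four squares theorem.

Otherwise take a basis with $u^2=0$, $u.v=c>0$, $v^2=2q$, and put $\gamma=\gcd(c,q)$. Choose $j\gg0$ with $(cj-q)/\gamma$ prime to $c$. Send $u$ to $f$ and $v$ to $cf'+jf+\sum v_ie_i$, where $\sum v_i^2=2(cj-q)$. The primitive isotropic vectors $\pm u$ and $\pm(cv-qu)/\gamma$ of $\Lambda$ remain primitive in $N$. In all cases $u$ is primitive in $N$, and (1) follows.

Consider the group generated by the reflections in $e_4$, $e_i-e_{i+1}$, $f-e_1-e_2$ and $f'-f$. The class $A=f+8h-4e_1-3e_2-2e_3-e_4$ has positive square and is positive on these six vectors. After a change of sign, $A.C>0$. Minimizing $A.C$ over the orbit makes $C$ nonnegative on the six vectors, which is (2).

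As $\kappa^\perp$ is negative definite, it meets $\Lambda_\QQ$ in dimension at most one. If $\Lambda_\QQ$ contains a conic class and a root of $\kappa^\perp$, their product is nonzero, hence $\pm1$, and reflection yields two conic classes with product $1$. Two distinct conic classes have product $1$ unless their sum is $\kappa$. Finally, if $\Lambda_\QQ$ contains two conic classes with product $1$, then $\Lambda$ is the hyperbolic plane by (1). We may then embed it as $\ZZ f\oplus\ZZ f'$, with (2) satisfied.
\end{proof}

Fix an elliptic curve $E$, ordinary if $p>0$, with origin $o$. Given a homomorphism $\psi:N\to E(\kk)$, embed $E$ in $\PP^3$ by the sum of the two pencils $|[o]+[\psi(f)]|$ and $|[o]+[\psi(f')]|$. The lines spanned by their members sweep out a quadric. Let $S_0$ be this quadric, or its minimal resolution if $\psi(f)=\psi(f')$. Blow up the points $\eps_i=\psi(e_i)$, for $i=1,\dots,4$ in this order, on the successive strict transforms of $E$. We obtain a surface $S$ with $\Pic S=N$ and $E\sim\kappa=-K_S$. For $L\in N$, the sum of the points of $L|_E$ is $\psi(L)$.

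Let $\nu:S\to Y=Y_\psi$ be obtained by gluing each $y\in E$ to $-y$. Then $Y$ is singular along $D=E/\pm1\simeq\PP^1$. It has normal crossings $uv=0$ there, except at four pinch points $u^2=wv^2$. The sequence
\[ 0\to\O_Y\to\nu_*\O_S\oplus\O_D\to\nu_*\O_E\to0 \]
and its analogue for units give $H^1(\O_Y)=0$, $H^2(\O_Y)\simeq H^1(\O_E)$, and
\[ \Pic Y=\{L\in N \mid L.\kappa \text{ is even and } \psi(L)=0\}. \]
In particular $Y$ is ordinary, and $\omega_Y$ is trivial because $\nu^*\omega_Y=\omega_S(E)$. Note that $L.\kappa\equiv L^2\pmod 2$.

\begin{lemma}\label{period}
Given a finite set $\Sigma\subset N\setminus\Lambda_\QQ$, we can choose $\psi$ such that $Y$ is projective, $\Lambda$ is a primitive sublattice of $\Pic Y$, and $\psi(\Sigma)$ contains no torsion point.
\end{lemma}

\begin{proof}
The six classes $f$, $h$ and $2h-e_1-\dots-e_i$ are nef on $S$ for every $\psi$. They span an open cone of ample classes. The linear forms on $N/(N\cap\Lambda_\QQ)$ that take both signs on this cone form a nonempty open set, so there is an integral one, $\lambda$, with no zero on $\Sigma$.

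The curve $E$ has cyclic subgroups of every order. By Lemma \ref{embed}(1) there is therefore a homomorphism $\psi_0:N\to E(\kk)$ with finite image and $\ker\psi_0\cap\Lambda_\QQ=\Lambda$. Take $\psi=\psi_0+\lambda\cdot y$ with $y$ of infinite order. Then $\Pic Y$ contains a class that is ample on $S$, hence on $Y$.
\end{proof}

\begin{lemma}\label{def}
Let $Y$ be projective. Its deformations are unobstructed, the restriction of $T^1_Y={\mathcal E}xt^1(\Omega_Y,\O_Y)$ to $D$ is $\O_{\PP^1}(8)$, and every section of this restriction comes from a first order deformation.
\end{lemma}

\begin{proof}
Let $I=\nu_*\O_S(-E)$ be the ideal of $D$. The local equations show that $T^1_Y\to T^1_Y|_D$ has a kernel of finite length, and that $T^1_Y|_D$ is dual to the kernel of $\operatorname{Sym}^2(I/I^2)\to I^2/I^3$. Now $I^j/I^{j+1}=\nu_*\O_E(-jE)$ has rank two and degree $-4j-2$. So this kernel has degree $-18+10=-8$. In particular $H^1(T^1_Y)=0$.

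The sheaf $T^0_Y$ of derivations contains $\nu_*T_S(-E)$, with quotient supported on $D$. As $H^2(T_S(-E))$ is dual to $H^0(\Omega^1_S)=0$, we get $H^2(T^0_Y)=0$. Since $Y$ has hypersurface singularities, the lemma follows from the local-to-global spectral sequence for $\operatorname{Ext}$.
\end{proof}

\section{The limit curves}\label{limit}

We first decompose $C$ formally. The \emph{marks} are the symbols $\eps_1,\dots,\eps_4$ and the eight \emph{free marks} $\pm x_1,\dots,\pm x_4$. A \emph{link} is either a \emph{ruling}, which has class $f$ and no marks, or a \emph{plane section}, which has two different marks. The class of a plane section is $h$ minus the $e_i$ for which $\eps_i$ is one of its marks. Two links have the same \emph{type} if they have the same marks.

Adjoin basis vectors $\xi_1,\dots,\xi_4$ to $N$, and put $V=(N_\QQ/\Lambda_\QQ)\oplus\QQ^4$. The \emph{step} of a link is the sum of the $\pm\xi_l$ over its free marks $\pm x_l$, minus its class.

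A pair $i<j$ is \emph{tied} if $e_i-e_j\in\Lambda_\QQ$. It is \emph{forbidden} if $\Lambda_\QQ$ contains one of $f-e_i-e_j$, $f'-e_i-e_j$, $h-e_i-e_j$. A plane section is \emph{admissible} if
\begin{itemize}
\item its marks are not $\eps_i,\eps_j$ for a forbidden pair;
\item for a tied pair $i<j$, it has the mark $\eps_j$ only together with $\eps_i$;
\item it has opposite marks $x_l,-x_l$ only if $f,f'\notin\Lambda$.
\end{itemize}
Put $a'=a$ if $f\in\Lambda$ and $C\neq f$, and $a'=0$ otherwise.

\begin{prop}\label{links}
There is a sequence $A_1,\dots,A_r$ of rulings and admissible plane sections, with partial sums of steps $c_0=0,c_1,\dots,c_r$, such that:
\begin{itemize}
\item[(1)] The classes add up to $C-a'f$, and each $x_l$ occurs as often as $-x_l$. If $a'>0$, then $r\geq2$ and there are no rulings.
\item[(2)] The vectors $c_0,\dots,c_{r-1}$ are distinct in $V$.
\item[(3)] Either the $r$ vectors $c_{i-1}+c_i$ are distinct in $V$; or at most two types occur, no free mark occurs twice, and $r=2$ if $a'>0$.
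\end{itemize}
\end{prop}

\begin{proof}
If $b=0$, then $C=f$ by $(*)$, and one ruling will do. Let $b>0$, so that $C^2>0$. If $f\in\Lambda$, then $b=C.f\geq2$ by $(*)$. We use $a-a'$ rulings, whose steps are nonzero in $V$, and $b$ plane sections.

Suppose that (1) holds, and that the steps are nonzero in $V$ and span a space of dimension at least two. Project $V$ to $\QQ^2$ so that they remain nonzero and span, and order them by argument. Their sum is zero, so the partial sums run once around a convex polygon with nonempty interior. This gives (2) and the first alternative in (3). We will arrive at this situation except in some cases with $r=2$ or $b=1$. In those, any order gives (2) and the second alternative.

Form a table with two rows and $b$ columns as follows. Assign two of the four indices to each row, write $\eps_i$ in $m_i$ places of its row, and leave the other places blank. By Lemma \ref{embed}(3), unless all $m_i$ vanish, we can put each forbidden pair in one row, and separate a tied pair $i<j$ so that every $\eps_j$ shares its column with an $\eps_i$. The number $2b-\sum m_i$ of blanks is even, because $C^2$ is. The columns, with blanks filled by free marks, will be the plane sections. A full column has nonzero step, as its pair is not forbidden.

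\emph{Case 1: at least two columns have blanks.} The number of columns with one blank is even. If the number with two blanks is odd, set one of them aside. Group the remaining columns with blanks into pairs having equally many blanks; there is at least one pair. Fill a pair with $(x_1)$, $(-x_1)$ or with $(x_1,x_2)$, $(-x_1,-x_2)$. In one distinguished pair, replace $x_1,-x_1$ by $x_3,-x_3$ if no column was set aside. Otherwise replace them by $x_3,-x_4$, and give the extra column the marks $-x_3,x_4$. All steps are nonzero. The coefficients of $\xi_3$ and $\xi_4$ show that they span a space of dimension at least two, unless $r=2$.

\emph{Case 2: exactly one column has blanks.} It has two. If some full column is not a tied pair, move one of its entries into the blank column and return to Case 1. Otherwise $2(b-1)\leq m_1+m_2\leq b$, so $b\leq2$. Give the blank column the marks $x_1,-x_1$.

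If $b=1$, then $C=f'+(a+1)f$ and $f\notin\Lambda$, whence $f'\notin\Lambda$, and we are done. If $b=2$, then $\Lambda_\QQ$ is spanned by $C=af+2h-e_i-e_j$ and $e_i-e_j$. It meets the span of $f$, $h$ and $e_i+e_j$ in $\QQ C$. So $f,f'\notin\Lambda$ and the steps are nonzero. They span a plane if $a>0$, and $r=2$ otherwise.

\emph{Case 3: there are no blanks.} Then all $m_i$ equal $b/2$, and $C=af+\frac b2\kappa$. Here we discard the table. Write $\Lambda_\QQ=\QQ C+\QQ v$ with $v\perp\kappa$. If $v\notin\QQ\eta_1$, pick $l\geq2$ such that $v$ involves $\eta_l$. Choose distinct $i,j\in\{2,\dots,5\}$, different from $l$, and such that $v$ involves neither $\eta_i$ nor $\eta_j$ if it is a multiple of a root. Then $\eta_i,\eta_j$ are independent modulo $\Lambda_\QQ+\QQ\eta_1$, a space which contains $\kappa$ and $f$.

Use the two conic classes $\frac12\kappa\pm\eta_i$ once each, and the two classes $\frac12\kappa\pm\eta_j$ each $\frac b2-1$ times. The permutations of $\eta_2,\dots,\eta_5$ are induced by isometries of $N$ fixing $C$, so after changing the embedding we may assume that these four classes are classes of plane sections. They lie outside $\Lambda_\QQ$ and are orthogonal to every root of $\kappa^\perp$ in $\Lambda_\QQ$, so they are admissible. The steps are nonzero, and they span a space of dimension at least two unless $r=2$.
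\end{proof}

We now realize the links as curves. Choose $\psi$ by Lemma \ref{period}, then general points $x_1,\dots,x_4\in E$, and put $\psi(\xi_l)=x_l$. For suitable $\Sigma$ the following hold.
\begin{itemize}
\item Vectors asserted to be distinct in Proposition \ref{links} have distinct images under $\psi$.
\item $\psi$ does not vanish on conic classes or roots of $\kappa^\perp$ outside $\Lambda_\QQ$.
\item If $f\in\Lambda$, the sixteen points $\pm\eps_i,\pm x_l$ are distinct modulo $E[2]$.
\end{itemize}
For the last point, note that $2e_i$ and $e_i\pm e_j$ are orthogonal to $f$ and have negative square, so they lie outside $\Lambda_\QQ$.

By admissibility, the marks of a plane section span a line not contained in the quadric (the tangent line of $E$, if they coincide). The planes through this line define a pencil, which becomes base point free after blowing up the marks. To a ruling we attach the pencil $|f|$. For $x\in E$ put $y_i=x+\psi(c_i)$, so that $y_r=y_0=x$. By the definition of the steps, the pencil of $A_i$ has a member $A_i(x)$ whose moving intersection with $E$ is
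\[ [y_{i-1}]+[-y_i]. \]
We call $y_{i-1}$ its \emph{entry} and $-y_i$ its \emph{exit}. For every $x$ the $r$ entries are distinct, and so are the $r$ exits.

For general $x$, the curve $A_i=A_i(x)\subset S$ is smooth and rational and has the prescribed class. It meets $E$ transversally at its entry, its exit and its free marks, and nowhere else. If $a'>0$, let $F_0$ be the ruling through $y_1$. It has entry $y_1$ and exit $-y_1$, as $\psi(f)=0$. It meets each $A_i$ once, and does so on $E$ exactly for $i=1,2$.

\begin{lemma}\label{trans}
For general $x$, any two of the $A_i$ meet transversally on $S$, and no point of $S\setminus E$ lies on three of the curves $A_i$, $F_0$.
\end{lemma}

\begin{proof}
For the two or three curves under consideration, let $S'$ be the blow-up of $S_0$ at their marks. Distinct curves of the same type are disjoint on $S'$, so we may assume that the types differ.

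We begin with an observation. The map $x\mapsto A_i(x)$ is a double cover $E\to\PP^1$ with involution $x\mapsto-x-\psi(c_{i-1}+c_i)$. In the first alternative of Proposition \ref{links}(3) these involutions differ, so $x\mapsto(A_i(x),A_j(x))$ is birational onto a curve of geometric genus one in $\PP^1\times\PP^1$. Consequently $A_i(x)$ and $A_j(x)$ cannot meet on a fixed rational curve of $S'$ for general $x$. Applied to an exceptional curve, this gives transversality at a common free mark.

Next we exclude tangencies on $S'$. There $A_i.A_j\leq1$, unless both are plane sections without a common mark. In that case $A_i.A_j=2$ and $A_i+A_j\sim E$, and the two pencils give a map $S'\to\PP^1\times\PP^1$ of degree two, whose contracted curves miss $E$. Suppose that $A_i(x)\cap A_j(x)$ is a single point $\gamma(x)$ for general $x$. As $p\neq2$, this defines a morphism $\gamma:E\to S'$, and
\[ \deg\gamma^*E=\deg\gamma^*A_i+\deg\gamma^*A_j=4. \]
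The branch locus is closed, so $A_i(x)\cap A_j(x)$ is connected for every $x$. If it contains a point of $E$, it therefore consists of that point alone. Each of the equations $y_{i-1}=-y_j$ and $y_{j-1}=-y_i$ has four solutions $x$, and at these $\gamma(x)\in E$. There is no common solution, since it would give two common points $y_{i-1}\neq y_{j-1}$. As $\gamma(x)\notin E$ for general $x$, we get $\deg\gamma^*E\geq8$, a contradiction.

Finally, suppose that three of the curves have a common point off $E$ for general $x$. If $F_0$ is among them, then $A_1$ and $A_2$ are not. So we are in the first alternative of Proposition \ref{links}(3), and the three entries are always distinct, as are the three exits. For no $x$ can the three members have a common point on $E\subset S'$: it would be the entry of two of them or the exit of two of them. The common points thus sweep out a complete curve disjoint from $E$. Since $E=-K_{S'}$ has $E^2\geq2$, this curve is smooth and rational, contradicting the observation.
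\end{proof}

If $a'>0$, then $\bar F_0=\nu(F_0)$ is a rational curve with one node. Near $\bar F_0$, the curves $\nu(A_1+A_2)$ and $\nu(A_j)$, $j\geq3$, are Cartier divisors on $Y$.

\begin{lemma}\label{half}
Let $a'>0$ and $3\leq j\leq r$. For general $x$, the line bundle $\O(\nu(A_1+A_2)-2\nu(A_j))|_{\bar F_0}$ is nontrivial.
\end{lemma}

\begin{proof}
We work on $S_0$. For $y\in E\setminus E[2]$, let $z_y$ be a coordinate on the ruling through $y$, with a zero at $y$ and a pole at $-y$. Then
\[ \Phi(x,y)=\frac{z_y(A_1(x))\,z_y(A_2(x))}{z_y(A_j(x))^2} \]
is a rational function on $E\times E$. It gives the class of $A_1+A_2-2A_j$ in the group $\Pic^0\simeq\kk^*$ of the ruling with $\pm y$ identified. By continuity, the class in the lemma is $\Phi(x,y_1)$. We show that this function of $x$ has a zero, so that it is not identically $1$.

Since $\Phi(x,-y)=\Phi(x,y)^{-1}$, the divisor of $\Phi$ contains no curve $\{x\}\times E$ and no curve $E\times\{y\}$ with $2y=0$. It is therefore the family of divisors $Z-(-1)^*Z$, where
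\[ Z=(A_1+A_2-2A_j)|_E=[y_0]+[-y_1]+[y_1]+[-y_2]-2[y_{j-1}]-2[-y_j]+Z' \]
and $Z'$ is supported on marks. Let $\Theta_i$ be the coset of $E[2]$ on which $y_1=-y_i$. The divisor of $\Phi(x,y_1)$ is
\[ \Theta_2-\Theta_0+2\Theta_{j-1}-2\Theta_j, \]
plus a divisor supported where $\pm y_1$ is a mark. The latter involves at most one of the four points of $\Theta_{j-1}$. As $\Theta_{j-1}$ is disjoint from $\Theta_0$ and $\Theta_j$, the other points are zeros.
\end{proof}

Fix a general $x$ and call it $x_0$. Let $T$ be the chain
\[ A_1,\ \underbrace{F_0,\dots,F_0}_{a'},\ A_2,\ \dots,\ A_r, \]
in which the exit of each component is glued to the entry of the next. It has arithmetic genus zero, and it comes with an unramified map $\varphi:T\to Y$ of class $C$. The smooth points of $T$ mapping to $D$ lie over the five points $q_l=\nu(x_l)$, $0\leq l\leq4$. We call them \emph{leaves}. At each $q_l$ the two sheets of $Y$ carry equally many branches of $\varphi$, and the branches on one sheet have distinct tangents.

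\section{Proof of Theorem \ref{lattice}}\label{smooth}

\begin{prop}\label{family}
There is a flat projective family $\X$ over $R=\kk[[s]]$ with special fibre $Y$ and $\Pic\X=\Pic Y$, whose generic fibre is an ordinary $K3$ surface, and such that $\varphi$ extends to an unramified map $\T\to\X$ from a smoothing of $T$.
\end{prop}

\begin{proof}
Let $P$ be the formal neighbourhood of $\psi$ in $\operatorname{Hom}(N,E)=E^6$. The surfaces $Y_{\psi'}$ form a locally trivial deformation of $Y$ over $P$. Choose $\theta\in H^0(T^1_Y|_D)$ with eight simple zeros, including $q_0,\dots,q_4$ and no pinch point. By Lemma \ref{def}, the family extends over $B=P\times\operatorname{Spf}\kk[[t]]$, with $\partial/\partial t$ inducing $\theta$. Along $D$ it has the \'etale local equations
\begin{equation}\label{local}
uv=tw,\qquad u^2-wv^2=t,\qquad uv=t
\end{equation}
at the zeros of $\theta$, at the pinch points and at the other points, respectively.

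As $\varphi$ is unramified, a deformation of $\varphi$ amounts to compatible embedded deformations of its local branches. At a node of $T$ the branch is a Cartier divisor on $Y$, and it deforms as such. At a leaf, say on the sheet $v=0$, we allow only deformations of the form
\begin{equation}\label{leaf}
w=u\alpha,\qquad v=t\alpha,
\end{equation}
with $\alpha$ a function on the branch. These are the deformations of a smooth curve in the $(u,\alpha)$-plane, which is a chart of the blow-up of the sheet. On the other sheet we require $w=v\beta$, $u=t\beta$.

These deformations are locally unobstructed, and their lifts form a torsor under a line bundle $\N$ on $T$. The degree of $\N$ on a component is its self-intersection on $S$ minus its number of leaves. This is $-1$ on the two end components and $0$ on the others, or $-2$ if $T$ is irreducible. So $h^0(\N)=0$ and $h^1(\N)=1$, and $\varphi$ deforms over a subscheme of $B$ defined by one equation.

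Over this subscheme the image of $\varphi$ is a relative Cartier divisor. Away from the $q_l$, multiply the equations of the branches. At $q_l$, match the branches on the two sheets in pairs; the union of a pair is defined by
\[ w-u\alpha-v\beta+t\alpha\beta=0. \]
Hence the line bundle $C$ extends over this subscheme.

Complete $C$ to a basis $C,L_2,\dots,L_\rho$ of $\Pic Y\otimes\QQ$ with $L_i\in\Pic Y$. As $h^2(\O_Y)=1$, extending $L_i$ imposes one equation. Let $W\subset B$ be defined by all $\rho$ equations, so that $\dim W\geq7-\rho$. On $W\cap\{t=0\}$ we have $\psi'(C)=\psi'(L_i)=0$, so this intersection has dimension at most $6-\rho$. Therefore $W$ contains an arc $\operatorname{Spf}R$ on which $t\neq0$.

By Lemma \ref{sat} all of $\Pic Y$ extends along this arc, so the family and the map are algebraizable. By (\ref{local}) the generic fibre is smooth. Since $H^1(\O_Y)=0$, $\omega_Y$ is trivial and $Y$ is ordinary, it is an ordinary $K3$ surface. Near a node of $T$, the curve $\T$ is a graph $w=w(u,v)$ in $uv=t$, so the node is smoothed.
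\end{proof}

Let $X_1$ be the geometric generic fibre of $\X$. We have obtained an unramified map $\PP^1\to X_1$ of class $C$.

\begin{prop}\label{nodal}
This map is birational onto a nodal curve.
\end{prop}

\begin{proof}
We show that no three points have the same image, and that two branches through one point are transversal. Distinct points with a common image specialize to points of $T$ with a common image $q\in Y$. The specializations are distinct, because the map is unramified.

If $q\notin D\cup\bar F_0$, both assertions follow from Lemma \ref{trans}. A point of $D\setminus\bar F_0$ other than the $q_l$ has at most one preimage in $T$.

Let $q=q_l$. Near $q$, the functions $u,v$ are coordinates on the generic fibre. By (\ref{leaf}) the branches are $v=t\alpha_i(u)$ and $u=t\beta_j(v)$. The $\alpha_i$ take distinct values at the closed point, since the tangents are distinct. So the branches of the first kind are disjoint, and likewise those of the second kind. Branches of different kinds have tangent vectors $(1,t\alpha_i')$ and $(t\beta_j',1)$, which are independent.

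It remains to treat $q\in\bar F_0$ when $a'>0$. The class $f\in\Pic Y$ has $h^0=2$ and $h^1=0$, so it defines a fibration $\X\to\PP^1_R$. Let $w$ be a coordinate on the base vanishing at $\bar F_0$, and let $T'\subset T$ be the chain of copies of $F_0$. In the Stein factorization of $\T\to\PP^1_R$, the chain $T'$ is contracted to a node. As $A_1$ and $A_2$ are sections, the completed local ring there is
\[ R[[w]][\zeta]/(\zeta^2-G),\qquad G\equiv w^2 \pmod s. \]
So for each value of $w$ at most two points $z,z'$ of $\PP^1$ specialize to $T'$, and if they are distinct, then $\zeta(z')=-\zeta(z)\neq0$. Suppose that such $z\neq z'$ have the same image, specializing to $q$.

The form $\omega=dw/\zeta$ generates $\omega_{\T/R}$ along $T'$. By the residue theorem it has the same residue at the entries of all copies of $F_0$ and of $A_2$. Hence on every copy it is the pull-back of the same generator $\omega_0$ of $\omega_{\bar F_0}$. Extend $\omega_0$ to a relative $1$-form $\tilde\omega$ on $\X$ near $q$. If $q$ is the node, take instead the multiple of $du/u$ with the same residues. Then $\tilde\omega$ pulls back to $\mu\omega$, where $\mu=1$ at each point of $T'$ over $q$. In the basis dual to $(\tilde\omega,dw)$, the two branches have tangent vectors
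\[ (\mu(z),\zeta(z))\quad\text{and}\quad(\mu(z'),-\zeta(z)). \]
These are independent, because $\mu(z)+\mu(z')$ specializes to $2\neq0$.

By Lemma \ref{trans} there is at most one further branch near $q$. It deforms some $A_j$ with $j\geq3$, and it is transversal to the others because $A_j.F_0=1$. Suppose that it passes through the common image of $z$ and $z'$. In the formal neighbourhood of $\bar F_0$, let ${\mathcal A}_j$ be this branch, and let $\mathcal A$ be the image of the formal neighbourhood of $T'$. Then $\mathcal A$ is a Cartier divisor with special fibre $\nu(A_1+A_2)+a'\bar F_0$. On the fibre $w=w(z)$, the divisors $\mathcal A$ and $2{\mathcal A}_j$ cut out the same divisor. This fibre specializes to the integral curve $\bar F_0$, so $\O({\mathcal A}-2{\mathcal A}_j)$ is trivial on $\bar F_0$. This contradicts Lemma \ref{half}.
\end{proof}

\begin{lemma}\label{prim}
The lattice $\Pic Y$ is primitive in $\Pic X_1$.
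\end{lemma}

\begin{proof}
Suppose that a multiple of $L\in\Pic X_1$ lies in $\Pic Y$. After a finite extension of $R$, the class $L$ extends to a Weil divisor $\bar L$ on the normal scheme $\X$. It is $\QQ$-Cartier, because $Y$ is irreducible and principal.

The completed local ring at $q_0$ is given by $uv=s^ew$ for some $e\geq1$. Its class group $\ZZ^2/\ZZ(e,1)$ is torsion free. So $\bar L$ is Cartier at $q_0$, hence at the generic point of $D$, and hence outside a finite set. The punctured spectrum of a three-dimensional local hypersurface has torsion free Picard group \cite{Da}. Thus $\bar L$ is Cartier everywhere, and $L\in\Pic\X=\Pic Y$.
\end{proof}

It follows that $\Lambda$ is primitive in $\Pic X_1$. The lattice $\Pic Y$ has finite index in the kernel of the form $\lambda$ of Lemma \ref{period}, so $X_1$ has Picard number at least $5$. Theorem \ref{lattice} now follows from Propositions \ref{nodal} and \ref{cut} and Remark \ref{descent}.

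\section{Proof of Theorem \ref{main}}

We first prove necessity, in any characteristic and for arbitrary singularities. If $g=0$, we are in case (iv). Let $C\subset X$ be a curve with $g\geq1$, and let $\Lambda$ be the saturation of $\ZZ H+\ZZ C$ in $\Pic X$. Every even hyperbolic lattice of rank at most $10$ is the Picard lattice of a complex $K3$ surface \cite[2.9]{Mor}. Let $X'$ be such a surface for $\Lambda$, with $H$ nef. By Lemma \ref{va}(c), used on both surfaces, $H$ is very ample on $X'$. An effective root on $X'$ has positive degree, so it is effective on $X$. Hence $C$ is nef on $X'$. By Lemmas \ref{nec} and \ref{va}(a) and Bertini's theorem, $|C|$ contains a smooth curve on $X'$. So one of (i)--(iv) holds by \cite[Thm.~1.1]{Kn}.

Conversely, assume one of (i)--(iv). By the same theorem there is a complex pair $(X',C)$ with $C$ smooth, with the stated Picard lattice $\Lambda$, and with the stated property concerning quadrics. In the two exceptional cases, \cite[\S4]{Kn} exhibits a class $F\in\ZZ H+\ZZ C$ with $F^2=0$ and $F.H=3$. By Lemma \ref{va}(d), cubics are then needed on every $X$, over any field.

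Suppose that $X$ is a $K3$ surface over an extension of $\kk$, with $\Pic X=\Lambda$ and $H$ nef. By Lemma \ref{va}, $H$ is very ample, and for $n\geq4$ the surface $X$ is cut out by quadrics if and only if $X'$ is. Moreover $C$ is the class of a smooth rational curve if $g=0$, and $C$ is nef if $g\geq1$. By Remark \ref{descent}, it remains to find such an $X$ with the required curves in $|C|$.

\subsection*{The case $p\neq2$}
If $g=0$, apply Theorem \ref{lattice} to the class $H$. If $g\geq1$, apply it to $C$, and use Lemma \ref{nodes} for the constant family to get $\delta$-nodal curves for all $\delta\leq g$.

We must still make $H$ nef. Comparison with $X'$ shows that every root $\Gamma$ with $H.\Gamma<0$ has $C.\Gamma\leq0$. If $\Gamma$ is a curve on $X$, this forces $C.\Gamma=0$. Reflecting $H$ in $\Gamma$ then leaves $C$ fixed and preserves this property. After finitely many reflections $H$ is nef.

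\subsection*{The case $p=2$}
The elliptic $K3$ surface
\[ y^2+txy=x^3+t^5+t^7 \]
is ordinary, since its Hasse invariant is the coefficient of $txy$. It has a fibre of type $\mathrm{II}^*$ at $t=0$, so its Picard lattice contains the unimodular lattice $U\oplus E_8(-1)$.

The lattice $\Lambda$ embeds primitively in the latter. Write $U=\ZZ f\oplus\ZZ f'$, and take a basis $u$, or $u,v$ with $v^2<0$, of $\Lambda$. Send $u$ to $f'+\frac12u^2f$ and $v$ to $(u.v)f+v_0$, where $v_0\in E_8(-1)$ is primitive with $v_0^2=v^2$. After reflections and a change of sign, $H$ is nef. Proposition \ref{cut} now gives $X$. It is not uniruled, because a uniruled $K3$ surface has Picard number $22$ \cite{Sh}.

It remains to see that the general member of $|C|$ is smooth for $g\geq1$. For $g=1$ this holds because a quasi-elliptic surface is uniruled. For $g\geq2$, Lemma \ref{va}(a) gives a morphism $\phi:X\to\PP^g$. If $C$ satisfies the assumptions of Lemma \ref{va}(b), then $\phi$ is an embedding outside finitely many contracted curves, and Bertini's theorem applies.

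Otherwise $\phi$ is not birational. Indeed, if it were, a class $F$ with $F^2=0$ and $F.C=2$ would cover $\phi(X)$ by lines or conics; and if there is no such class, then $\phi$ factors through a double plane. So $\phi$ has degree two onto a surface of minimal degree, and it is separable as $X$ is not unirational. Outside finitely many points of the image it is a finite flat double cover of a smooth surface. There $d\phi$ has rank two off a curve and rank at least one everywhere. A dimension count shows that a general hyperplane has smooth preimage, and this preimage is connected since $h^1(-C)=0$.

Theorem \ref{main} is proved.

\section{Proof of Proposition \ref{counter}}

We have $H^2=42$, $H.C=29$ and $C^2=20$. The classes $F=3C-2H$ and $\Gamma=7H-10C$ satisfy
\[ F^2=0,\quad \Gamma^2=-2,\quad F.\Gamma=1,\quad H=3\Gamma+10F,\quad C=2\Gamma+7F. \]
As $F.H=3$ and a moving curve has degree at least $3$, the system $|F|$ has no fixed part. It therefore defines a genus one fibration. If $\Gamma'$ were a component of a reducible fibre, then $\Gamma'-(\Gamma'.\Gamma)F$ would be a root orthogonal to $H$. So all fibres are irreducible, and $\Gamma$ is the class of a section.

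In Weierstrass coordinates $x,y$ for this section, $C$ has an equation $P(t)+Q(t)x=0$, where $P$ and $Q$ are binary forms of degrees $7$ and $3$. They are coprime because $C$ is integral. Near $\Gamma$ the function $1/x$ is a unit times $z^2$, where $z=x/y$. So at the point of $\Gamma$ over a zero of $Q$, the curve $C$ has an equation
\[ Q(t)+(\text{unit})\cdot z^2=0. \]
At a multiple zero this point is singular, and its tangent cone is a square since $p=2$. As $C$ is nodal, $Q$ must have three simple zeros. They give three smooth points of $C$ at which the double cover $C\to\PP^1$ ramifies.

This cover is separable. Otherwise $C$ would be rational and unibranch, which is impossible for a nodal curve of arithmetic genus $11$. All ramification is wild, so the Hurwitz formula for the normalization gives $2(11-\delta)-2\geq-4+3\cdot2$. Thus $\delta\leq9$.

\section{Application to complete intersections}

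The cases $n=2,3,4$ of Theorem \ref{main} extend the theorem of Mori \cite{Mo}, and its analogues in \cite[Thm.~6.1]{Kn}, as follows.

\begin{thm}
Let $d>0$ and $g\geq\delta\geq0$, with $\delta=0$ if $p=2$. A $\delta$-nodal curve of degree $d$ and arithmetic genus $g$ exists over $\kk$ on
\begin{enumerate}
\item some smooth quartic in $\PP^3$ exactly when $g=d^2/8+1$, or $g<d^2/8$ and $(d,g)\neq(5,3)$;
\item some smooth complete intersection of type $(2,3)$ in $\PP^4$ exactly when $g=d^2/12+1$, or $g=d^2/12+1/4$, or $g<d^2/12$ and $(d,g)\neq(7,4)$;
\item some smooth complete intersection of type $(2,2,2)$ in $\PP^5$ exactly when $g=d^2/16+1$ and $8\mid d$, or $g=d^2/16$ and $d\equiv4\pmod8$, or $g<d^2/16$ and $(d,g)\neq(9,5)$.
\end{enumerate}
\end{thm}

For $p\neq2$, taking $\delta=g$ gives all degrees and numbers of nodes of nodal rational curves on these surfaces.

\vspace{.5cm}
\noindent\textit{Mathematics Subject Classification:} 14J28 (14H45, 14G17).

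\end{document}
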